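\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\mathsf d}
\newcommand{\fh}{\mathfrak h}

\title{Repeated averaging and exchange models on general expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repeated averaging is known to have $L^1$ cutoff on a few families of graphs, most recently on random regular graphs. We characterize its mixing profile on every expander, without assuming symmetry, bounded degree or a tree-like structure. We do the same, in Wasserstein distance, for general exchange rules, including the Kipnis--Marchioro--Presutti model and the energies of Kac's walk. The answer comes from a variational formula that holds on every finite graph. The logarithm of the size-biased mass is a minimum over partitions of time, in which short intervals carry a local cost and long intervals carry the information content of the random walk. This gives a necessary and sufficient condition for cutoff, and it is accurate enough to resolve a window of order $\sqrt{\log n}$. We deduce cutoff for all these rules on random regular graphs, and a Gaussian profile on vertex-transitive expanders whose random walk mixes fast enough. We also show that random walk cutoff neither implies nor follows from cutoff of the exchange model.
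\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Put a unit of mass on one vertex of a finite connected graph. Whenever the Poisson clock of an edge rings, replace the masses at its two ends by their mean. This is the repeated averaging process \cite{AL}. Its $L^1$ distance from the flat profile drops abruptly on the complete graph \cite{CDSZ}, and on the hypercube and complete bipartite graphs \cite{CQS23}. Yao and Zhang \cite{YZ} recently proved this \emph{cutoff} on random $d$-regular graphs, and found that it comes strictly after the random walk has mixed.

For sparse expanders in general, \cite{YZ} lists three questions: whether cutoff occurs, at what time, and with what window and profile. It also proposes extending the theory to the exchange rules studied on the complete graph in \cite{CQS25}. We address these problems together. On every expander, we express the mixing profile through the transition probabilities of the random walk and the behavior of the exchange model over short times.

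Let $G=(V,E)$ be connected, with $|V|=n$. The edge $e$ rings at rate $c_e>0$, and $c(x):=\sum_{e\ni x}c_e\le1$ for all $x$. On a $d$-regular graph the default choice is $c_e=1/d$. An \emph{exchange rule} is the law of a pair $(A,B)\in[0,1]^2$ with
\[
 (A,B)\overset{\rm d}=(B,A),\qquad \P[0<A<1]>0,\qquad q:=\E A\le 1/2.
\]
When $\{x,y\}$ rings, a fresh pair is drawn. Then $x$ passes the fraction $A$ of its mass to $y$, and $y$ passes the fraction $B$ of its mass to $x$. Averaging is the rule $A=B=1/2$. The rule $(A,B)=(U,1-U)$ is the Kipnis--Marchioro--Presutti (KMP) model when $U$ is uniform. It describes the squared coordinates of Kac's walk when $U\sim{\rm Beta}(\frac12,\frac12)$. We write
\[
 \fh:=\E[-A\log A-(1-A)\log(1-A)],
\]
which equals $\log2$, $1/2$ and $2\log2-1$ in these three cases.

Let $w_{s,t}(x,y)$ be the fraction of the mass at $x$ at time $s$ that is at $y$ at time $t$. Started from $v$, the profile at time $t$ is $X_t=w_{0,t}(v,\cdot)$. There is a unique stationary law, and we measure convergence by
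\[
 \sd_v(t):=\tfrac12\inf\E\|X_t-Y\|_1,
\]
where the infimum is over couplings with a stationary profile $Y$. For averaging this is $\frac12\E\|X_t-\one/n\|_1$. There is \emph{cutoff at $t_n$} if, for every $\epsilon>0$,
\[
 \max_v\sd_v((1-\epsilon)t_n)\to1\qquad\text{and}\qquad\max_v\sd_v((1+\epsilon)t_n)\to0 .
\]

The mean kernel $p_t:=\E w_{0,t}$ is that of the random walk crossing each edge $e$ at rate $qc_e$. Let $\gamma$ be its spectral gap. An \emph{expander sequence} is one with $n\to\infty$ and $\inf\gamma>0$. The degrees may be unbounded.

\subsection{A variational formula on every graph}

Let $W$ be the trajectory of a typical unit of mass. Given the rings and their marks, it is the Markov chain with kernels $w_{s,t}$. For an interval $J=[s,t]$, put
\[
 L(J)=L(s,t):=-\log w_{s,t}(W_s,W_t),\qquad
 I(J)=I(s,t):=-\log p_{t-s}(W_s,W_t).
\]
Thus $e^{-L(0,t)}$ is the size-biased mass, and $I$ is the information content of the random walk. Fix an integer $\ell\ge1$. Call an interval \emph{short} if its length is at most $\ell$, and \emph{long} otherwise. Define
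\begin{equation}\label{eq:Psi}
 \Psi_\ell(t):=\min\Big\{\sum_{J\text{ short}}L(J)+\sum_{J\text{ long}}I(J)\Big\},
\end{equation}
where the minimum is over partitions of $[0,t]$ into intervals with integer endpoints.

\begin{theorem}\label{thm:formula}
For every graph, exchange rule and starting vertex $v$, all integers $1\le\ell\le t$, and all $K>0$,
\[
 \P_v\Big[\,|L(0,t)-\Psi_\ell(t)|>\frac{12t}{\ell}\log(e\ell)+2K\Big]\le3e^{-K}.
\]
\end{theorem}

Taking $\ell$ to be a large constant already makes the error a small fraction of $t$. The short intervals then involve the exchange dynamics only over bounded times. All other features of the graph enter through $p_t$.

\subsection{A necessary and sufficient condition for cutoff}

For $D>0$, put $F_v(t):=\P_v[\Psi_\ell(\lfloor t\rfloor)<\log n-2D]$. The next theorem identifies $F_v$ with the mixing profile, up to a shift in time.

\begin{theorem}\label{thm:profile}
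There is a constant $C$, depending only on the rule, such that the following holds on every graph. If $1\le\ell\le t$ are integers and $D\ge24(t/\ell)\log(e\ell)$, then
\[
 \sd_v(t+CD/\gamma)-Ce^{-D/4}\le F_v(t)\le\sd_v(t)+Ce^{-D/4}.
\]
\end{theorem}

On expanders, the mixing time is always of order $\log n$ (see Section~\ref{sec:distance}).

\begin{corollary}\label{cor:iff}
Take any expander sequence and any $t_n\asymp\log n$. Let $\ell=\ell_n\to\infty$ with $\ell_n=o(\log n)$, and let $D=D_n$ satisfy $(\log n)(\log\ell_n)/\ell_n\ll D_n\ll\log n$. Then there is cutoff at $t_n$ if and only if, for every $\epsilon\in(0,1)$,
\[
 \max_vF_v((1-\epsilon)t_n)\to1\qquad\text{and}\qquad\max_vF_v((1+\epsilon)t_n)\to0.
\]
\end{corollary}

With $\ell\approx(\log n)^{2/3}$ and $D=(\log n)^{0.4}$, the shift in Theorem~\ref{thm:profile} is $o(\sqrt{\log n})$. So $F_v$ also determines the window and the profile on the scale $\sqrt{\log n}$.

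\subsection{Locally homogeneous graphs}

On many graphs, the local costs in \eqref{eq:Psi} reduce to one number. Call an expander sequence \emph{locally homogeneous with rate $\kappa$} if, for some $s_n=o(\log n)$,
\begin{equation}\label{eq:hom}
 \lim_{r\to\infty}\limsup_{n\to\infty}\ \sup_{v\in V,\ s\ge s_n}\E_v\Big|\frac{L(s,s+r)}r-\kappa\Big|=0.
\end{equation}
Let $\Psi^\kappa_\ell$ be defined by \eqref{eq:Psi}, with $L(J)$ replaced by $\kappa|J|$. It is a functional of the random walk alone.

\begin{theorem}\label{thm:hom}
Suppose that \eqref{eq:hom} holds. Then $\kappa>0$. If $\ell_n\to\infty$ slowly enough, then for every fixed $M$,
\[
 \max_v\max_{t\le M\log n}\E_v\big|L(0,t)-\Psi^\kappa_{\ell_n}(t)\big|=o(\log n).
\]
Hence Corollary~\ref{cor:iff} holds with $\Psi^\kappa_\ell$ in place of $\Psi_\ell$, provided $D_n/\log n\to0$ slowly enough.

Condition \eqref{eq:hom} holds for the following expander sequences.
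\begin{enumerate}
\item[(a)] Those with $\max_ec_e\to0$ and $\min_xc(x)\to1$, such as regular graphs of growing degree. Here $\kappa=\fh$.
\item[(b)] Random $d$-regular graphs (with high probability), and $d$-regular graphs of diverging girth. Here $\kappa=\kappa_d:=\lim_t\E L(0,t)/t$, computed on the $d$-regular tree $\T_d$.
\item[(c)] Vertex-transitive graphs, after passing to a subsequence.
\end{enumerate}
\end{theorem}

In words, the mass fragments as the walk gains information, subject to a speed limit $\kappa$. Whenever the walk gains information faster than that, the excess is lost. Our first application gives the extension proposed in \cite[Section~1.5]{YZ}.

\begin{theorem}\label{thm:rrg}
Fix $d\ge3$ and any exchange rule. With high probability, a random $d$-regular graph has cutoff at $\log n/\kappa_d$. The same holds for connected $d$-regular graphs of diverging girth whose eigenvalues, other than $\pm d$, are at most $2\sqrt{d-1}+o(1)$ in absolute value. In both cases the cutoff time is the same from every starting vertex.
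\end{theorem}

The second application needs no tree structure. Let $\Phi$ be the standard normal distribution function. On a vertex-transitive graph, let $t_2:=\inf\{s:\|p_s(v,\cdot)\|_2^2\le2/n\}$ be the $L^2$ mixing time of the walk.

\begin{theorem}\label{thm:gauss}
Take vertex-transitive expanders of any degrees, with rate $\kappa$ as in Theorem~\ref{thm:hom}(c). Suppose that $\limsup\kappa t_2/\log n<1$. Then there are $\kappa_n\to\kappa$ and $\sigma_n\asymp1$ such that, for every real $a$,
\[
 \sd_v\Big(\frac{\log n}{\kappa_n}+\frac{a\sigma_n}{\kappa_n^{3/2}}\sqrt{\log n}\Big)\to\Phi(-a).
\]
\end{theorem}

Since $\kappa\le\fh$ and $t_2\le\log n/(2\gamma)$, the hypothesis holds whenever $\liminf2\gamma>\fh$.

\subsection{Comparison with random walk cutoff}

The random walk cannot be removed from the criterion, because every random walk profile is also an exchange profile.

\begin{theorem}\label{thm:embed}
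Fix a rule and a sequence of $d$-regular expanders $H_n$. There are Cayley graphs $\Gamma_n$ of bounded degree with the following property. On the Cartesian product $H_n\,\square\,\Gamma_n$, let $\sd^{\rm RW}_v(t)$ be the total variation distance of the $H_n$-coordinate of $W_t$ from uniform. Then for some $s_n=o(\log|H_n|)$, uniformly in $v$ and in $t=O(\log|H_n|)$,
\[
 \sd_v(t+s_n)\le\sd_v^{\rm RW}(t)+o(1),\qquad \sd_v^{\rm RW}(t+s_n)\le\sd_v(t)+o(1).
\]
\end{theorem}

Peres conjectured that the random walk has cutoff on all vertex-transitive expanders of bounded degree; see \cite{LS11,SalezNotes}. By Theorem~\ref{thm:embed}, the same statement for any one exchange rule would imply his conjecture, in continuous time. On a given graph, however, the two cutoffs are logically independent.

\begin{theorem}\label{thm:indep}
For every rule, there are locally homogeneous expander sequences on which:
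\begin{enumerate}
\item[(a)] the walk has cutoff, the exchange model does not, and $\liminf\max_v\sd_v(t_n)>0$ for some $t_n$ exceeding both the cutoff time of the walk and $\log n/\kappa$ by a constant factor greater than $1$;
\item[(b)] the exchange model has cutoff and the walk does not.
\end{enumerate}
\end{theorem}

Part (a) shows that the mixing time need not be the larger of the two obvious lower bounds.

\subsection{Ideas of the proofs}

The size-biased mass is the probability that a second replica $W'$, run in the same environment, ends where $W$ does. We cut time at a sparse set of places where the replicas meet. Each resulting piece is either short or contains no meeting.

We divide the weight of a piece by $e^{-L}$ in the first case and by $e^{-I}$ in the second. In both cases this cancels the transition probability of $W$ exactly, and leaves a kernel bounded by that of $W'$. The position of $W$ is then unconstrained, but each meeting restricts it to at most two vertices on average. So each cut costs a factor of at most $2$, on any graph. This estimate, Lemma~\ref{lem:pattern}, takes the place of all geometric arguments.

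\subsection{What remains open}

We do not prove cutoff on all vertex-transitive expanders. By Theorem~\ref{thm:embed}, that problem contains Peres's conjecture. Applying our criterion requires estimates on $p_t$, which can be hard to obtain. The examples in Theorem~\ref{thm:indep} are weighted and have unbounded degree. We do not treat Kac's walk in total variation; on the complete graph, that case was settled for a coordinate start in \cite{JM}.

\subsection{Related work}

The closest work is \cite{YZ}. We take three ideas from it: the study of the size-biased mass along $W$, the truncation that converts this mass into an $L^1$ distance, and the decomposition of a path into gaps away from $W$. Section~\ref{sec:gauss} is modeled on its exponential forgetting estimate. For averaging on random regular graphs, Theorem~\ref{thm:rrg} is the first-order part of its main theorem. That theorem is finer in this case, and we do not reprove its Gaussian profile or the strict inequality between $\kappa_d$ and the entropy rate of the walk.

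On the complete graph, Theorem~\ref{thm:gauss} is due to \cite{CDSZ} for averaging, and to \cite{CQS25} for random redistribution and random averaging. For averaging, general bounds appear in \cite{MGW} and $L^2$ cutoff on random regular graphs in \cite{CQS26a}. Spectral gaps of exchange models are studied in \cite{CQS26b}.

Size-biasing along a path is standard for directed polymers; see, e.g., \cite{JL}. Separating short from long excursions is standard for pinning models \cite{AZ}. The link between information content and cutoff on expanders is due to Salez \cite{Salez}. Our use of nonbacktracking walks follows \cite{LP}, and our tree example is patterned on \cite{LS11}.

\paragraph{Organization.}
Section~\ref{sec:replicas} gives the two-replica estimate, and Section~\ref{sec:formula} deduces Theorem~\ref{thm:formula}. Section~\ref{sec:distance} proves Theorem~\ref{thm:profile} and Corollary~\ref{cor:iff}. Section~\ref{sec:hom} proves Theorems~\ref{thm:hom} and~\ref{thm:rrg}. Section~\ref{sec:gauss} proves Theorem~\ref{thm:gauss}, and Section~\ref{sec:rw} proves Theorems~\ref{thm:embed} and~\ref{thm:indep}.

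\paragraph{Notation.}
Time intervals have integer endpoints. The interval $S_j:=[j-1,j]$ is the $j$-th \emph{slot}. Constants $C,c>0$ may change from line to line. Through Section~\ref{sec:distance} they depend only on the rule, and afterwards also on the parameters held fixed. Norms use counting measure. We write $c_{xy}$ for the rate of $\{x,y\}$, which is $0$ for a non-edge. We abbreviate ``with probability tending to $1$'' to w.h.p.

\section{Two replicas in a Poisson field}\label{sec:replicas}

Let $\Pi$ be the field of rings together with their marks $(A,B)$. The kernels $w_{s,t}$ are stochastic matrices, they compose, and they are independent over disjoint intervals. The kernel $p_t$ is symmetric, hence doubly stochastic. By composition, $L$ and $I$ are nonnegative and subadditive:
\[
 L(a,c)\le L(a,b)+L(b,c),\qquad I(a,c)\le I(a,b)+I(b,c).
\]
Given the history of $(\Pi,W)$ up to time $s$, the future is a fresh copy started from $W_s$. Moreover,
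\begin{equation}\label{eq:basic}
 \E_xe^{L(0,s)-I(0,s)}\le1,\qquad \E_xe^{L(0,s)}\le e^s .
\end{equation}
To see this, let $R_s:=\{y:w_{0,s}(x,y)>0\}$. The two expectations equal $\E\sum_{y\in R_s}p_s(x,y)$ and $\E|R_s|$. The set $R_s$ gains vertices one at a time, at rate at most $|R_s|$.

Let $W'$ be a second trajectory, independent of $W$ given $\Pi$. The quantities $L$ and $I$ always refer to $W$. The replicas \emph{meet} during $[a,b]$ if $W_a=W_a'$, or if an edge containing both $W_{r-}$ and $W'_{r-}$ rings at some time $r\in(a,b]$. In particular, they meet during $[a,b]$ if they coincide at any time in $[a,b]$.

\begin{lemma}\label{lem:meet}
For all $x,x',y,y'\in V$ and $s\ge0$,
\begin{gather}
 \P_{x,x'}[\text{no meeting during }[0,s],\ W_s=y,\ W'_s=y']\le p_s(x,y)p_s(x',y'),\label{eq:avoid}\\
 \sum_{x\in V}\P_{x,x'}[\text{a meeting during }[0,1]]\le2.\label{eq:two}
\end{gather}
\end{lemma}

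\begin{proof}
Kill the pair when it meets. Between pairs of distinct vertices, the killed chain has the same jump rates as two independent walks. Its total exit rate from $(x,x')$, including killing, is
\[
 q\big(c(x)+c(x')-2c_{xx'}\big)+c_{xx'}\ge q\big(c(x)+c(x')\big),
\]
since $q\le1/2$. Its generator is therefore entrywise at most that of two independent walks. The same then holds for the semigroups, which proves \eqref{eq:avoid}.

For \eqref{eq:two}, the term $x=x'$ contributes $1$. By \eqref{eq:avoid}, the other terms contribute at most
\[
 \int_0^1\sum_{x,y,y'}p_r(x,y)p_r(x',y')c_{yy'}\,dr=\int_0^1\sum_{y'}p_r(x',y')c(y')\,dr\le1.\qedhere
\]
\end{proof}

A \emph{pattern} $\sigma$ on $[0,t]$ consists of integers $1=j_1<\dots<j_k=t$, together with a label, \emph{tied} or \emph{free}, on each interval $J_i:=[j_i,j_{i+1}-1]$ of positive length. Let $\cE_\sigma$ be the event that the replicas meet during every slot $S_{j_i}$ and during no free interval. Put
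\[
 Z_\sigma:=\P[\cE_\sigma\mid\Pi,W],\qquad H_\sigma:=\sum_{J_i\text{ tied}}L(J_i)+\sum_{J_i\text{ free}}I(J_i).
\]

\begin{lemma}\label{lem:pattern}
If both replicas start from $v$, then $\E[Z_\sigma e^{H_\sigma}]\le2^k$.
\end{lemma}

\begin{proof}
The expectation equals $\E[\one_{\cE_\sigma}e^{H_\sigma}]$. The integrand is a product of factors attached to the slots $S_{j_i}$ and the intervals $J_i$.

Consider $J_i$, and let $s$ be its length. Weight the transition of the pair from $(y,y')$ to $(x,x')$ by the factor attached to $J_i$. If $J_i$ is tied, the weighted kernel is
\[
 \E\Big[w_{0,s}(y,x)\,w_{0,s}(y',x')\,\frac{\one[w_{0,s}(y,x)>0]}{w_{0,s}(y,x)}\Big]\le p_s(y',x').
\]
If $J_i$ is free, \eqref{eq:avoid} bounds the weighted kernel by
\[
 \frac{p_s(y,x)\,p_s(y',x')}{p_s(y,x)}=p_s(y',x').
\]
The same bound is trivial when $s=0$.

Let $\phi_i(x,x')$ be the expected product of the factors from $S_{j_i}$ onward, given that the pair is at $(x,x')$ at time $j_i-1$. We claim that $\sum_x\phi_i(x,x')\le2^{k-i+1}$ for all $x'$. For $i=k$, this is \eqref{eq:two}.

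Suppose that the claim holds for $i+1$. From any pair $(y,y')$ at time $j_i$, the expected product of the remaining factors is at most
\[
 \sum_{x'}p_{|J_i|}(y',x')\sum_x\phi_{i+1}(x,x')\le2^{k-i}.
\]
Hence $\phi_i(x,x')\le2^{k-i}\,\P_{x,x'}[\text{a meeting during }[0,1]]$, and \eqref{eq:two} gives the claim for $i$. In particular $\phi_1(v,v)\le2^k$.
\end{proof}

\section{The variational formula}\label{sec:formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Put $k_*:=4t/\ell$ and $N:=\ell^{k_*}e^{2t/\ell}$. Summing $\ell^{-|S|}$ over all $S\subset\{0,\dots,t\}$ gives $(1+1/\ell)^{t+1}\le e^{2t/\ell}$. So at most $N$ such sets have size at most $k_*$.

\smallskip\noindent\textbf{Step 1: upper bound.}
A family of non-overlapping long intervals is determined by its sets of left and right endpoints. So there are at most $N^2$ such families. For each of them, \eqref{eq:basic} and the Markov property give $\E\exp\sum_J(L(J)-I(J))\le1$. Hence, with probability at least $1-e^{-K}$, every family satisfies
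\[
 \sum_J(L(J)-I(J))\le2\log N+K.
\]
By subadditivity of $L$, this implies $L(0,t)\le\Psi_\ell(t)+2\log N+K$.

\smallskip\noindent\textbf{Step 2: extracting a pattern.}
We have $e^{-L(0,t)}=\P[W'_t=W_t\mid\Pi,W]$. Suppose that $W'_t=W_t$. Let $\mathcal M$ be the set of $j\le t$ such that the replicas meet during $S_j$. It contains $1$ and $t$.

Set $j_1=1$. While $j_i<t$, choose $j_{i+1}$ as follows.
\begin{itemize}
\item If $\mathcal M\cap(j_i,j_i+\ell+1]$ is nonempty, take its largest element. Then $J_i$ is short, and we label it tied.
\item Otherwise, take the next element of $\mathcal M$. Then $J_i$ is long and contains no meeting, and we label it free.
\end{itemize}
In both cases $j_{i+2}>j_i+\ell+1$, so the pattern has at most $k_*$ slots.

Let $\Sigma$ be the set of patterns with at most $k_*$ slots whose free intervals are exactly the long ones. Then $|\Sigma|\le N$, and we have shown that
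\[
 e^{-L(0,t)}\le\sum_{\sigma\in\Sigma}Z_\sigma .
\]

\smallskip\noindent\textbf{Step 3: lower bound.}
By Lemma~\ref{lem:pattern}, with probability at least $1-e^{-K}$ we have $\sum_{\sigma\in\Sigma}Z_\sigma e^{H_\sigma}\le N2^{k_*}e^K$. On this event,
\[
 L(0,t)\ge\min_{\sigma\in\Sigma}H_\sigma-\log N-k_*-K.
\]
By \eqref{eq:basic} and a union bound, with probability at least $1-e^{-K}$ every set of at most $k_*$ slots satisfies
\[
 \sum_jL(S_j)\le\log N+k_*+K.
\]
The slots and intervals of a pattern partition $[0,t]$. So on this second event, $\Psi_\ell(t)\le H_\sigma+\log N+k_*+K$ for all $\sigma\in\Sigma$.

Combining the two bounds gives $L(0,t)\ge\Psi_\ell(t)-2\log N-2k_*-2K$. Finally, $2\log N+2k_*\le12(t/\ell)\log(e\ell)$.
\end{proof}

We record one observation for later use. Merging two adjacent short intervals of total length at most $\ell$ does not increase the cost. So the minima defining $\Psi_\ell$ and $\Psi^\kappa_\ell$ may be restricted to \emph{reduced} partitions, in which any two adjacent intervals have total length greater than $\ell$. For $t\ge\ell$, a reduced partition has at most $3t/\ell$ intervals.

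\section{From the size-biased mass to the distance}\label{sec:distance}

For averaging, the conversion in this section is essentially \cite[Proposition~3.1]{YZ}. For a general rule the $L^2$ norm can increase, so we need a different smoothing estimate.

Let $Q_s$ be the semigroup of the pair $(W,W')$, and put
\[
 \mu:=\frac{\E[(1-A)B]}{\E[A(1-A)]}.
\]
The numerator is positive. Otherwise $(1-A)B=A(1-B)=0$ almost surely, which is impossible when $0<A<1$.

Let $\mathsf m(x,y)$ equal $\mu$ if $x=y$ and $1$ otherwise. Then $Q_s$ is reversible with respect to $\mathsf m$. Indeed, at a ring of $\{x,y\}$, the moves $(x,x)\to(x,y)$ and $(x,y)\to(x,x)$ have probabilities $\E[A(1-A)]$ and $\E[(1-A)B]$. The same holds for their images under the obvious symmetries, and all other moves are symmetric.

Each move of one replica across an edge $e$ has conductance at least a constant times $c_e$. Therefore
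\begin{equation}\label{eq:compare}
 \text{the Dirichlet form of $Q$ is at least $c$ times that of two independent walks.}
\end{equation}
In particular, $Q$ has spectral gap at least $c\gamma$.

\begin{lemma}\label{lem:smooth}
If $\sum_xh(x)=0$ and $\|h\|_\infty\le1$, then $\E\|hw_{0,s}\|_2^2\le Cne^{-c\gamma s}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Put $h_s:=hw_{0,s}$, and let $g_s(x,y):=\P_{x,y}[W_s=W'_s]$. Let $\Sigma$ be the covariance matrix of $h_s$. Then
\begin{equation}\label{eq:split}
 \E\|h_{2s}\|_2^2=\E\langle h_s,g_sh_s\rangle=\langle hp_s,\,g_s\,hp_s\rangle+\sum_{x,y}\Sigma(x,y)g_s(x,y).
\end{equation}

\smallskip\noindent\textbf{The first term.}
By reversibility,
\[
 \sum_y\mathsf m(x,y)g_s(x,y)=\mu\sum_{u,y}Q_s((u,u),(x,y))=\mu\sum_up_s(u,x)=\mu .
\]
So the symmetric nonnegative matrix $g_s$ has bounded row sums, and hence bounded operator norm. The first term of \eqref{eq:split} is therefore at most $C\|hp_s\|_2^2\le Cne^{-2\gamma s}$.

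\smallskip\noindent\textbf{The second term.}
We have $|h_r|\le\one w_{0,r}$, and the constant function on $V^2$ is at most $C\mathsf m$. Invariance of $\mathsf m$ then gives $\E h_r(x)^2\le C$ for all $r$ and $x$.

For a vector $f$, the process $r\mapsto\langle h_r,p_{s-r}f\rangle$ is a martingale. At a ring of $\{x,y\}$, it jumps by
\[
 \big(Ah_{r-}(x)-Bh_{r-}(y)\big)\big(p_{s-r}f(y)-p_{s-r}f(x)\big).
\]
It follows that
\[
 \Var\langle h_s,f\rangle\le C\int_0^\infty\sum_{\{x,y\}\in E}c_{xy}\big(p_rf(y)-p_rf(x)\big)^2\,dr\le C\|f\|_2^2 .
\]
Thus $\Sigma$ has operator norm at most $C$, and Hilbert--Schmidt norm at most $C\sqrt n$.

The function $g_s$ is $Q_s$ applied to the indicator of the diagonal. By the spectral gap of $Q$, it lies within $C\sqrt n\,e^{-c\gamma s}$ of a constant in $\ell^2(V^2)$. The entries of $\Sigma$ sum to zero, because $h_s$ does. By Cauchy--Schwarz, the second term of \eqref{eq:split} is at most $Cne^{-c\gamma s}$.
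\end{proof}

A stationary law exists by compactness, and it is unique by Lemma~\ref{lem:smooth}. If $Y$ is stationary, then $\E[Y(x)Y(y)]$ is invariant under $Q$, and so is proportional to $\mathsf m$. Hence
\begin{equation}\label{eq:Y}
 \E\|Y\|_2^2\le C/n .
\end{equation}
Since stochastic matrices contract $\ell^1$, the distance $\sd_v(t)$ is non-increasing in $t$.

\begin{prop}\label{prop:threshold}
For all $t,K\ge0$,
\[
 \sd_v(t+CK/\gamma)-Ce^{-K}\le\P_v[L(0,t)<\log n-K]\le\sd_v(t)+Ce^{-K/2}.
\]
\end{prop}

\begin{proof}
Let $\theta:=e^K$ and $S:=\{x:X_t(x)>\theta/n\}$. The probability in the middle equals $\E X_t(S)$.

We have $|S|\le n/\theta$. Under any coupling, $\frac12\|X_t-Y\|_1\ge X_t(S)-Y(S)$. By Cauchy--Schwarz and \eqref{eq:Y}, $\E Y(S)\le C\theta^{-1/2}$. This proves the right inequality.

For the left inequality, take any probability vector $Z$. Let $Z^{\rm lo}$ be its restriction to $\{Z\le\theta/n\}$, and let $z:=1-\|Z^{\rm lo}\|_1$. The vector $Z^{\rm lo}-(1-z)\one/n$ sums to zero and is bounded by $\theta/n$. So Lemma~\ref{lem:smooth} and Cauchy--Schwarz give
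\[
 \E\|(Z-\one/n)w_{t,t+s}\|_1\le2z+C\theta e^{-c\gamma s}.
\]
Apply this conditionally to $Z=X_t$, for which $z=X_t(S)$. Apply it also to a stationary $Z=Y$, for which $\E z\le C/\theta$ by \eqref{eq:Y}. Running both profiles with the same rings after time $t$, we get
\[
 \sd_v(t+s)\le\E X_t(S)+C/\theta+C\theta e^{-c\gamma s}.
\]
Take $s=CK/\gamma$ with $C$ large.
\end{proof}

With $K=\log n$, the proposition gives $\sd_v(C\gamma^{-1}\log n)\le C/n$. Together with \eqref{eq:basic}, it also gives $\sd_v((1-\epsilon)\log n)\to1$. So the mixing time on expanders is of order $\log n$.

\begin{proof}[Proof of Theorem~\ref{thm:profile} and Corollary~\ref{cor:iff}]
Theorem~\ref{thm:formula} with $K=D/4$ gives $|L(0,t)-\Psi_\ell(t)|\le D$, outside an event of probability $3e^{-D/4}$. Up to this error, $F_v(t)$ lies between $\P_v[L(0,t)<\log n-3D]$ and $\P_v[L(0,t)<\log n-D]$. Proposition~\ref{prop:threshold} now gives the theorem.

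In the corollary, $D_n\to\infty$ and $D_n/\gamma=o(t_n)$. So it follows from the theorem and the monotonicity of $\sd_v$.
\end{proof}

\section{Locally homogeneous graphs}\label{sec:hom}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
\textbf{Step 1: replacing the local costs.}
Let $B_k:=[k\ell,(k+2)\ell]$, and let $\Delta_k$ be the maximum of $|L(J)-\kappa|J||$ over $J\subset B_k$. In a reduced partition, at most two intervals start in $[k\ell,(k+1)\ell)$. Hence
\[
 |\Psi_\ell(t)-\Psi_\ell^\kappa(t)|\le2\sum_{k\le t/\ell}\Delta_k .
\]
By \eqref{eq:basic}, $\E\Delta_k\le C\ell$. So the blocks with $k\ell<s_n$ contribute $O(s_n+\ell)$ in expectation.

Now let $k\ell\ge s_n$. Let $\epsilon(r)$ be the supremum in \eqref{eq:hom}, and cut $B_k$ into consecutive blocks of length $r$. Every $J\subset B_k$ is a union of full blocks and at most $2r$ slots. By subadditivity,
\[
 \Delta_k^+:=\max_{J\subset B_k}\big(L(J)-\kappa|J|\big)\le\sum_{\text{full blocks }b}|L(b)-\kappa r|+2r\max_{S_j\subset B_k}L(S_j).
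\]
By \eqref{eq:basic}, this gives $\E\Delta_k^+\le2\ell\epsilon(r)+2r\log(2e\ell)$.

For the other direction, $L(B_k)$ is at most $L(J)$ plus the values of $L$ on the two remaining parts of $B_k$. Therefore
\[
 \Delta_k\le|L(B_k)-2\kappa\ell|+2\Delta_k^+ .
\]
Letting $n$, then $\ell$, then $r$ tend to infinity shows that $\E\Delta_k/\ell\to0$, uniformly in $v$ and in these $k$. Theorem~\ref{thm:formula} and a diagonal choice of $\ell_n$ give the displayed estimate of the theorem.

The criterion now follows from Proposition~\ref{prop:threshold} as before. If $\kappa$ were $0$, then $L(0,t)$ would be $o(\log n)$ for all $t=O(\log n)$. This contradicts mixing in time $O(\log n)$.

\smallskip\noindent\textbf{Step 2: the three classes.}
For fixed $r$, the variables $L(0,r)$ are uniformly integrable over all graphs, by \eqref{eq:basic}.

In case (a), the set of vertices reachable within time $r$ has tight size. So w.h.p.\ no ring joins two vertices that have already been reached. Then $L(0,r)$ is the sum of $-\log$ of the fractions followed by $W$. This sum converges in law to a compound Poisson variable with mean $\fh r$ and variance $O(r)$, which gives \eqref{eq:hom}. On any graph the same sum bounds $L$ from above, so $\kappa\le\fh$ always.

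On a vertex-transitive graph, the values of $L$ on non-overlapping intervals are independent, with laws depending only on the lengths. In case (c), pass to a subsequence along which $\E L(0,r)$ has a limit $M(r)$ for every $r$. Then $M$ is subadditive, and we set $\kappa:=\lim M(r)/r$. Bounding $L(0,r)$ by a sum over blocks of a large fixed length shows that
\[
 \lim_{r\to\infty}\limsup_{n\to\infty}\E\big(L(0,r)/r-\kappa\big)^+=0 .
\]
The means converge to $\kappa$, so \eqref{eq:hom} follows. The same argument gives $L(0,r)/r\to\kappa_d$ in $L^1$ on $\T_d$.

In case (b), it therefore suffices to show that, for each fixed $R$, the $R$-ball around $W_{s_n}$ is w.h.p.\ a tree, uniformly in the starting vertex. The Markov property then covers all $s\ge s_n$. This is clear when the girth diverges. In a random $d$-regular graph, w.h.p.\ every ball of radius $\lfloor\frac15\log_{d-1}n\rfloor$ contains at most one cycle \cite[Lemma~2.1]{LS10}. The distance from the walk to that cycle has positive drift, so $s_n=\lfloor\sqrt{\log n}\rfloor$ works.
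\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rrg}]
By Friedman's theorem \cite{Fr}, random $d$-regular graphs satisfy the stated eigenvalue bound w.h.p. Let $\nu:=q(d-2)/d$ and $h:=\nu\log(d-1)$ be the speed and the entropy rate of the walk on $\T_d$. By \eqref{eq:basic} and Jensen's inequality, $\E L\le\E I$. Hence $\kappa_d\le h$.

Let $N_k$ be the kernel of $k$ nonbacktracking steps, and let $\rho_s$ be the distance travelled on $\T_d$ by time $s$. Then $p_s=\sum_k\P[\rho_s=k]N_k$. In terms of the Chebyshev polynomials $U_k$ and the adjacency matrix $\mathsf A$, for $k\ge1$,
\[
 N_k=\frac{(d-1)^{1-k/2}}d\Big(U_k-\frac{U_{k-2}}{d-1}\Big)\Big(\frac{\mathsf A}{2\sqrt{d-1}}\Big).
\]
So for every $\eta>0$ and all large $n$,
\[
 \|N_k(v,\cdot)\|_2^2\le2/n+(k+1)^2e^{2\eta k}(d-1)^{-k}.
\]

Fix a small $\delta>0$. Write $p_s(v,\cdot)=f+g$, where $f$ collects the terms with $k\ge(1-\delta)\nu s$. Then
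\[
 \|g\|_1\le Ce^{-cs},\qquad\|f\|_2^2\le2/n+Ce^{-(1-2\delta)hs}.
\]
At most $e^a$ vertices have $p_s(v,\cdot)>e^{-a}$. So $\P_v[I(0,s)<a]\le\|g\|_1+e^{a/2}\|f\|_2$. Call an interval $J$ \emph{bad} if $I(J)<(1-3\delta)\min(h|J|,\log n)$. We have shown that $J$ is bad with probability at most $C(e^{-c|J|}+n^{-c})$.

For $t=O(\log n)$, the expected total length of all bad long intervals in $[0,t]$ is at most
\[
 Ct\sum_{\ell<s\le t}s\,(e^{-cs}+n^{-c})=o(\log n).
\]
Every other interval of a partition costs at least $(1-3\delta)\min(\kappa_d|J|,\log n)$. Also $\Psi_\ell^{\kappa_d}(t)\le\kappa_dt$.

Since $\delta$ is arbitrary, Theorem~\ref{thm:hom} gives $L(0,t)=\kappa_dt+o(\log n)$ in probability, for $t\le\log n/\kappa_d$ and uniformly in $v$. Proposition~\ref{prop:threshold} finishes the proof.
\end{proof}

\section{Gaussian profile on vertex-transitive expanders}\label{sec:gauss}

We work under the hypotheses of Theorem~\ref{thm:gauss}, with $n$ large. Write $M(s):=\E L(0,s)$, so that $0\le M(s)\le s$.

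The function $s\mapsto\E e^{-I(0,s)}=p_{2s}(v,v)$ is decreasing and log-convex. It equals $1$ at $s=0$ and $2/n$ at $s=t_2$. So there is $\kappa'>\kappa$ such that
\begin{equation}\label{eq:Itail}
 \E e^{-I(0,s)}\le\max(e^{-\kappa's},2/n)\qquad\text{for all }s.
\end{equation}
Fix $\kappa''\in(\kappa,\kappa')$. Choose $r$ such that $M(r)/r$ is less than $\kappa''$ by a fixed margin, for all large $n$. By \eqref{eq:basic}, there is $\theta\in(0,1)$ with $\E e^{\theta L(0,r)}\le e^{\theta\kappa''r}$. Subadditivity then gives
\begin{equation}\label{eq:Ltail}
 \E e^{\theta L(0,s)}\le Ce^{\theta\kappa''s}\qquad\text{for all }s.
\end{equation}
Let $T:=\lfloor\log(n/2)/\kappa'\rfloor$. We first show that $L$ is nearly additive up to time $T$.

\begin{lemma}\label{lem:defect}
For integers $0<b<t\le T$, the defect $\Delta:=L(0,b)+L(b,t)-L(0,t)\ge0$ satisfies $\E e^{\theta\Delta/3}\le C$.
\end{lemma}

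\begin{proof}
Suppose that $W_t'=W_t$. Let $i\le b$ be the last index, and $j>b$ the first index, of a slot during which the replicas meet. Let $\sigma_{ij}$ be the pattern with slots $\{1,i,j,t\}$, in which $[i,j-1]$ is free and the other intervals are tied. Then
\[
 e^{-L(0,t)}\le\sum_{i\le b<j}Z_{\sigma_{ij}} .
\]
By Lemma~\ref{lem:pattern}, $\xi_{ij}:=Z_{\sigma_{ij}}e^{H_{\sigma_{ij}}}$ has mean at most $16$.

By subadditivity, $L(0,b)+L(b,t)$ is at most the cost of the tied intervals plus $\Lambda_{ij}$. Here $\Lambda_{ij}$ is the sum of $L$ over the intervals $[i-1,b]$ and $[b,j]$, the slot $S_1$ if $i>1$, and the slot $S_t$ if $j<t$. Thus
\[
 e^\Delta\le\sum_{i\le b<j}\xi_{ij}\,e^{\Lambda_{ij}}e^{-I(i,j-1)} .
\]
Raise this to the power $\theta/3$, and apply H\"older's inequality to the three factors of each term. By \eqref{eq:Itail} and \eqref{eq:Ltail},
\[
 \E e^{\theta\Delta/3}\le C\sum_{i\le b<j}e^{-\theta(\kappa'-\kappa'')(j-i)/3}\le C.\qedhere
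\]
\end{proof}

Put $\ell:=\lfloor(\log n)^{2/3}\rfloor$, $\kappa_n:=M(\ell)/\ell$ and $\sigma_n^2:=\Var L(0,\ell)/\ell$.

\begin{lemma}\label{lem:moments}
We have $\kappa_n\to\kappa$ and $\sigma_n\asymp1$. For $s\le\ell$,
\[
 |M(s)-\kappa_ns|\le C(\log n)^{1/3},\qquad\E|L(0,s)-M(s)|^4\le Cs^2 .
\]
\end{lemma}

\begin{proof}
\textbf{Means.}
By Lemma~\ref{lem:defect}, $|M(a+b)-M(a)-M(b)|\le C_1$ whenever $a+b\le T$. Dividing $u$ by $s$ with remainder gives
\[
 \Big|\frac{M(s)}s-\frac{M(u)}u\Big|\le\frac{C_1}s+\frac{2s}u\qquad(s\le u\le T).
\]
With $u=\ell$ and $s$ a large constant, this shows that $\kappa_n\to\kappa$. With $u=T$, applied to both $s$ and $\ell$, it gives $|M(s)-\kappa_ns|\le C+C\ell^2/T$.

\smallskip\noindent\textbf{Upper bounds on moments.}
Let $\psi_p(s):=\max_{u\le s}\|L(0,u)-M(u)\|_{L^p}$. Split an interval into two halves, which are independent. For $2s\le T$, Lemma~\ref{lem:defect} gives
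\[
 \psi_2(2s)\le\sqrt2\,\psi_2(s)+C,\qquad\psi_4(2s)\le\big(2\psi_4(s)^4+6\psi_2(s)^4\big)^{1/4}+C .
\]
Iterating gives $\psi_2(s)\le C\sqrt s$, and then $\psi_4(s)\le C\sqrt s$.

\smallskip\noindent\textbf{Lower bound on the variance.}
Since $\kappa>0$, we can fix $r$ with $M(r)\ge2C_1+1$ for all large $n$. For $0\le i<\lfloor\ell/r\rfloor$, let $E_i$ be the event that no edge containing the current position of $W$ rings during $[ir,(i+1)r]$. These events are independent, each with probability $e^{-r}$.

On $E_i$ we have $L(ir,(i+1)r)=0$. By subadditivity and transitivity,
\[
 \E[L(0,\ell)\mid E_i]\le M(ir)+M(\ell-(i+1)r)\le M(\ell)-M(r)+2C_1\le M(\ell)-1.
\]
Bessel's inequality for the orthogonal variables $\one_{E_i}-e^{-r}$ now gives $\Var L(0,\ell)\ge\lfloor\ell/r\rfloor e^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $t\asymp\log n$ be an integer. Put $B_j:=[j\ell,(j+1)\ell]$. For an interval $J$, put $S(J):=\sum_jL(J\cap B_j)$, and let $S:=S([0,t])$. Then $L(0,t)\le S$.

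By union bounds, the following hold w.h.p.\ for all $J\subset[0,t]$.
\begin{enumerate}
\item If $J$ is short, then $L(J)\ge S(J)-C\log t$. This uses Lemma~\ref{lem:defect}.
\item $I(J)\ge\min(\kappa'|J|,\log n)-3\log t$. This uses \eqref{eq:Itail}.
\item If $J$ is long, then $S(J)\le\kappa'|J|-3\log t$. This uses \eqref{eq:Ltail}.
\end{enumerate}
Take a reduced partition. Either one of its intervals costs at least $\log n-3\log t$, or every interval $J$ costs at least $S(J)-C\log t$. By subadditivity, $\sum_JS(J)\ge S$. With $K:=(\log n)^{0.4}$, Theorem~\ref{thm:formula} therefore gives, w.h.p.,
\[
 \min(S,\log n)-K/2\le L(0,t)\le S .
\]
So, up to $o(1)$, the probability $\P[L(0,t)<\log n-K]$ lies between $\P[S<\log n-K]$ and $\P[S<\log n-K/2]$.

The variable $S$ is a sum of $\lfloor t/\ell\rfloor\to\infty$ independent copies of $L(0,\ell)$ and one shorter term. By Lemma~\ref{lem:moments} and Lyapunov's theorem, $(S-\kappa_nt)/(\sigma_n\sqrt t)$ is asymptotically standard normal. Since $K=o(\sqrt{\log n})$, Proposition~\ref{prop:threshold} gives the claimed profile.
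\end{proof}

\section{Exchange models versus random walk}\label{sec:rw}

\subsection{Every random walk profile occurs}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $\Gamma_n$ be Ramanujan Cayley graphs \cite{LPS} of a large fixed degree $d'$, with $|\Gamma_n|\to\infty$ and $\log|\Gamma_n|=o(\log|H_n|)$. We drop the subscript, and write $n=|H||\Gamma|$. The $H$-coordinate of $W$ jumps at rate $\delta:=qd/(d+d')$. Let $I^H$ be its information content. The two coordinates are independent walks, so $I\ge I^H$.

We claim that, uniformly in $v$ and in $t=O(\log n)$,
\begin{equation}\label{eq:LIH}
 L(0,t)=I^H(0,t)+o(\log n)\qquad\text{in probability.}
\end{equation}
This suffices. Indeed, Proposition~\ref{prop:threshold} also holds for $\sd^{\rm RW}$, $I^H$ and $|H|$, by the same truncation and the spectral gap of $H$.

The upper bound in \eqref{eq:LIH} follows from \eqref{eq:basic}, because $\P[I-I^H>\log|\Gamma|+K]\le e^{-K}$. We prove the lower bound in two steps.

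\smallskip\noindent\textbf{Step 1: fast fragmentation along the fibers.}
Start both replicas at the same uniformly chosen point of one fiber $\{x\}\times\Gamma$. Let $f_s$ be the law of the pair at time $s$, and let $\varphi_s:=f_s/\mathsf m$. By \eqref{eq:compare} and the Poincar\'e inequality on each copy of $\Gamma\times\Gamma$,
\[
 \frac d{ds}\|\varphi_s\|_{\ell^2(\mathsf m)}^2\le-c\big(\|\varphi_s\|_2^2-\|\varphi_s\|_1^2/|\Gamma|^2\big).
\]
Hence $\|f_s\|_2^2\le C(e^{-c_0s}/|\Gamma|+|\Gamma|^{-2})$, where $c_0$ depends only on the rule.

Put $\epsilon:=c_0/(2\log d)$. If $7\delta\le\epsilon$, the $H$-coordinate of $W$ makes more than $\epsilon s$ jumps by time $s$ with probability at most $e^{-\epsilon s}$. Otherwise it stays in a set of at most $2d^{\epsilon s}$ vertices. By transitivity of $\Gamma$ and Cauchy--Schwarz, from every vertex,
\[
 \E e^{-L(0,s)}=\P[W_s=W_s']\le e^{-\epsilon s}+(2d^{\epsilon s}|\Gamma|)^{1/2}\|f_s\|_2\le Ce^{-c_1s}.
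\]
The last bound holds for all $s\le\ell$, if $\ell=\ell_n\to\infty$ slowly enough. The constant $c_1>0$ does not depend on $d'$.

\smallskip\noindent\textbf{Step 2: comparison of costs.}
Let $\mathcal N$ be Poisson with mean $\delta s$. After $k$ jumps, the $H$-coordinate has at most $d^k$ possible values. So, by Cauchy--Schwarz,
\[
 \E e^{I^H(0,s)/2}\le\sum_k\P[\mathcal N=k]^{1/2}d^{k/2}\le2\big(\E(4d)^{\mathcal N}\big)^{1/2}\le2e^{2d\delta s}.
\]
Choose $d'$ so large that $4d\delta\le c_1$. Then Step 1 and Cauchy--Schwarz give $\E e^{(I^H(J)-L(J))/4}\le C$ for every short $J$, from every starting vertex.

Take a union bound over reduced partitions, as in Section~\ref{sec:formula}. It shows that w.h.p.\ all of them satisfy
\[
 \sum_{J\text{ short}}\big(I^H(J)-L(J)\big)=o(\log n)\quad\text{or less.}
\]
Since $I\ge I^H$ and $I^H$ is subadditive, $\Psi_\ell(t)\ge I^H(0,t)-o(\log n)$. Theorem~\ref{thm:formula} now gives \eqref{eq:LIH}.
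\end{proof}

\subsection{The two cutoffs are independent}

Both examples are given by a symmetric stochastic matrix $P$ whose largest entry tends to $0$. We set $c_{xy}=P(x,y)$ for $x\ne y$. Then $W$ takes $P$-steps at rate $q$, and Theorem~\ref{thm:hom}(a) applies with $\kappa=\fh$.

We use one simple observation. Suppose that an event $\mathcal F$ satisfies $\P_x[\mathcal F,\,W_s=y]\le1/N$ for all $y$. At most $Ne^{-K}$ vertices have $p_s(x,\cdot)>e^K/N$, so
\begin{equation}\label{eq:obs}
 \P_x[\mathcal F,\ I(0,s)<\log N-K]\le e^{-K}.
\end{equation}
With $K=3\log t$, this applies w.h.p.\ to all intervals in $[0,t]$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:indep}(a)]
\textbf{The graph.}
Let $\mathcal T$ be the binary tree of depth $3m$. Let $R$ consist of the right children at level $2m+1$ and all their non-leaf descendants. Let $V:=\mathcal T\times[m]\times[N]$, with $N:=2^{\Lambda m}$.

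From $(x,i,j)$, for each tree neighbor $y$ of $x$, the chain $P$ moves with probability $\epsilon\le1/6$ to $(y,i',j)$, with $i'$ uniform. With the remaining probability, it does the following.
\begin{itemize}
\item If $x$ is a leaf, it moves to a uniform vertex over the leaves. We call this a \emph{reset}.
\item If $x\in R$, it resamples both $i$ and $j$. We call this a \emph{refresh}.
\item Otherwise, it resamples only $i$.
\end{itemize}
The level of the walk is a biased birth-and-death chain, which takes time $\tau+o(\tau)$ to descend $m$ levels, where $\tau:=m/(q\epsilon)$. Fix $\Lambda$ so that $\kappa\log N\ge16\log|\mathcal T|$. Then fix $\epsilon$ so that $\kappa\tau\ge2\log n$.

\smallskip\noindent\textbf{Expansion.}
Let $\mathcal L$ be the generator of the walk, $\mathcal D$ its Dirichlet form, and $\phi:=2^{-\text{level}/2}$. We have $-\mathcal L\phi\ge c\phi$ off the leaves, and $|\mathcal L\phi|\le\phi$ on them. The ground state inequality $\sum f^2(-\mathcal L\phi)/\phi\le\mathcal D(f)$ therefore gives
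\[
 \|f\|_2^2\le C\,\mathcal D(f)+C\sum_{\text{over leaves}}f^2 .
\]
If $f$ has mean zero over the leaves, the resets bound the last sum by $C\mathcal D(f)$. Hence $\inf\gamma>0$.

\smallskip\noindent\textbf{The walk.}
From any start, w.h.p.\ a reset occurs by time $3\tau+o(\tau)$. After it the density is at most $2$, so the walk mixes within a further time $o(\tau)$. From the root, the walk stays in a set of $o(n)$ vertices until time $(1-\delta)3\tau$, for every fixed $\delta>0$. So the walk has cutoff at $3\tau$.

\smallskip\noindent\textbf{The exchange model is not mixed at time $t'':=3\tau+\frac12\log N$.}
At its first visit to level $2m$, the walk has probability at least $1/6$ of entering a prescribed child and staying below it until it hits a leaf.

Start over the root, and prescribe the left child. Then, with probability at least $1/6-o(1)$, the label $j$ is unchanged at time $s:=\lfloor3\tau-m^{3/4}\rfloor$. In that case $W_s$ lies in a fixed set of size $m|\mathcal T|$, so $L(0,s)\le\log|\mathcal T|+o(m)$ outside an event of probability $o(1)$. By \eqref{eq:basic}, w.h.p.\ $L(s,t'')\le\frac12\log N+o(m)$. Proposition~\ref{prop:threshold} gives
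\[
 \max_v\sd_v(t'')\ge1/6-o(1).
\]

\smallskip\noindent\textbf{It is partly mixed at time $t':=3\tau+\frac14\log N$.}
After first hitting the leaves, the walk spends asymptotically at least half of its time there. So from any start, with probability at least $1/6-o(1)$, both of the following hold by time $t'$:
\begin{itemize}
\item the time spent at the leaves is at least $\frac18\log N-o(m)$;
\item the time spent in $R$ or at the leaves is at least $\tau-o(m)$.
\end{itemize}
For starts at level at most $2m$, prescribe the right child. For deeper starts, the leaves alone suffice.

By \eqref{eq:obs}, w.h.p.\ every interval containing a reset has $I\ge\log n-o(m)$, and every interval containing a refresh has $I\ge\log N-o(m)$.

At the leaves, resets form a Poisson process of rate at least $q/2$. Its gaps longer than $\sqrt\ell$ have total length $o(m)$ w.h.p., and a partition has at most $t'/\ell$ long intervals. So in any partition, the long intervals without a reset contain only $o(m)$ of the time spent at the leaves. The same holds for refreshes and the time spent in $R$.

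Now take any partition of $[0,t']$. There are three cases.
\begin{enumerate}
\item Some long interval contains a reset. Then the cost is at least $\log n-o(m)$.
\item No long interval contains a reset, but one contains a refresh. That interval costs at least $\log N-o(m)$. The short intervals cover the time at the leaves up to $o(m)$, so they cost at least $\log|\mathcal T|$. The total is at least $\log n-o(m)$.
\item No long interval contains a reset or a refresh. Then the short intervals cost at least $\kappa\tau-o(m)\ge\log n$.
\end{enumerate}
Thus $\Psi_\ell^\kappa(t')\ge\log n-o(m)$ on our event. Theorem~\ref{thm:hom} and Proposition~\ref{prop:threshold} give
\[
 \max_v\sd_v(t'+o(m))\le5/6+o(1).
\]
Since $t''/t'$ is bounded away from $1$, there is no cutoff. Finally, $t''$ exceeds both $3\tau$ and $\log n/\kappa\le\tau/2$ by a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}(b)]
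We use Pak's rank-one perturbation; see \cite{SalezNotes}. Let $H$ be a cubic expander. Let $P_0$ jump to a uniform vertex with probability $1/\log|H|$, and take a simple random walk step otherwise. Its distance at time $u\log|H|$ is at most $e^{-qu}$, and equals $e^{-qu}-o(1)$ for small $u$. So this walk has no cutoff.

Let $V:=H\times[N]$ with $N:=|H|^\Lambda$, and let $P((x,j),(y,j')):=P_0(x,y)/N$. The label is uniform after the first step. So this walk also has a uniform spectral gap and no cutoff.

Let $t:=\lfloor\log n/\kappa\rfloor$. W.h.p., the long intervals of a partition that contain no step have total length $o(\log n)$. By \eqref{eq:obs}, every other long interval costs at least $\log N-o(\log n)$. If its length is at least $C_0\log|H|$, it costs at least $\log n-o(\log n)$. Here $C_0$ does not depend on $\Lambda$.

So, up to $o(\log n)$, a partition with none of these intervals costs at least $\kappa t$, and a partition with two or more costs at least $2\log N$. A partition with exactly one costs at least
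\[
 \min\{\log n,\ \log N+\kappa(t-C_0\log|H|)\}.
\]
For large $\Lambda$, all these bounds are at least $\log n-o(\log n)$. Since also $\Psi_\ell^\kappa(s)\le\kappa s$ for all $s$, Theorem~\ref{thm:hom} and Proposition~\ref{prop:threshold} give cutoff at $\log n/\kappa$.
\end{proof}

\end{document}
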